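\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf THE EXACT CYCLOTRON FREQUENCY\\ OF A CLASSICAL DIRAC ELECTRON}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent The Barut--Zanghi (BZ) model is a classical counterpart of the Dirac
electron. For circular orbits in a uniform magnetic field $H$, Salesi and Recami
found that the frequencies of the two spin states differ by the relative amount
$3eH/m^2$. Kar and Rajeev later solved all the spin-polarized plane orbits, and
suggested that the unpolarized ones are chaotic. We find a further constant of
the motion, which shows that the problem is completely integrable. We then
express the mean cyclotron frequency exactly, through hyperelliptic integrals,
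for arbitrary spin orientation, zitterbewegung amplitude, energy $E$ and field
strength. For small $eHE/m^3$, the frequency in laboratory time is
$(eH/E)[1+\kappa\,eH/mE+O(e^2H^2/m^4)]$, uniformly in the energy, where $\kappa$
is an explicit constant of the motion. The factor 3 refers to the evolution
parameter of the model. In laboratory time and at equal energy, the factor for
opposite polarizations ranges from 1 to $3/2$, and $3/2$ is the sharp bound for
any pair of spin states.

\section{The Barut--Zanghi model and its known solutions in a magnetic field}

Many classical theories of spin attribute to the electric charge a rapid internal
motion, the {\em zitterbewegung} (zbw). In the model of Barut and
Zanghi$^{[1]}$ this motion is governed by a bispinor $\psi\in\mathbb C^4$, which
depends, like the position $x^\mu$ and the kinetic momentum $\pi^\mu$, on an
invariant parameter $\tau$. With $\hbar=c=1$ and signature $(+,-,-,-)$, the
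equations are\footnote{The sign in the first equation is that of ref.[4]. It
gives eqs.(2), which are the equations used in both refs.[2] and [4].}
\[
\dot\psi=i\gamma^\mu\pi_\mu\psi ,\qquad
\dot x^\mu=v^\mu\equiv\bar\psi\gamma^\mu\psi ,\qquad
\dot\pi^\mu=eF^{\mu\nu}v_\nu . \tag{1}
\]
In terms of the spin tensor
$S^{\mu\nu}=\frac i4\bar\psi[\gamma^\mu,\gamma^\nu]\psi$ they imply
\[
\dot v^\mu=4S^{\mu\nu}\pi_\nu ,\qquad
\dot S^{\mu\nu}=\pi^\mu v^\nu-\pi^\nu v^\mu . \tag{2}
\]
In a constant field both $\pi\cdot v$ and
$K\equiv\pi^2-eF_{\mu\nu}S^{\mu\nu}$ are conserved. Following Salesi and
Recami,$^{[2]}$ we give them the values suggested by the Dirac equation and by
its square:
\[
\pi\cdot v=m ,\qquad K=m^2 . \tag{3}
\]

Let the field be magnetic, uniform and directed along the third axis, which we
orient so that $b\equiv eH>0$. Under the assumption that $s\equiv S^{12}$ is
constant, it was shown in ref.[2] that the angular velocity of a circular orbit
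obeys
\[
\omega^3-4(m^2-3bs)\,\omega+4mb=0 . \tag{4}
\]
For $b\ll m^2$ the small root is\footnote{In ref.[2] the correction is printed
with the opposite sign. We keep the sign that follows from eq.(4). The size of
the splitting is unaffected.} $\omega\approx(b/m)(1+3bs/m^2)$, so that the values
$s=\pm\frac12$ give
\[
\frac{|\Delta\omega|}{b/m}\approx 3\,\frac{b}{m^2} . \tag{5}
\]
The zbw frequencies of this approach were re-examined in ref.[3], and shifts of
the cyclotron frequency have also been met in other classical models.$^{[5]}$

The most complete treatment known to us is that of Kar and Rajeev.$^{[4]}$ For
plane orbits they split the internal variables into two vectors of a
$(2+1)$-dimensional Minkowski space. They solved by elliptic functions the
{\em polarized} case, in which one of these vectors vanishes. For the other plane
orbits they had one conserved quantity fewer than integrability requires, and
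concluded that the motion appears to be chaotic.

In Sect.2 we supply the missing quantity and characterize the bounded motions. In
Sect.3 we compute their cyclotron frequency, and in Sect.4 we derive the law that
replaces eq.(5). The motion need not be circular, plane or polarized. Besides the
splitting of ref.[4], we borrow two ideas. The polynomials (13) are a noncompact
form of the Lax matrix of the Jaynes--Cummings--Gaudin model with two
spins.$^{[6]}$ The use of a quasi-momentum to compute averages and rotation
numbers comes from finite-gap theory.$^{[7,8]}$ The facts we need from these
theories are proved below.

\section{The general motion of a classical Dirac electron in a uniform magnetic
field}

The components $\pi^0$ and $\pi^3$ are constant. We assume $\pi^0>|\pi^3|$ and
perform a boost along the field, so that $\pi^3=0$ and $\pi^0=E>0$. Put
\[
z=\pi_x+i\pi_y,\qquad u=v^0=\psi^\dagger\psi,\qquad w=v_x+iv_y,\qquad
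d=S^{01}+iS^{02}.
\]
Eqs.(1) and (2) contain the closed system
\[
\begin{gathered}
\dot z=-ibw,\qquad \dot u=-4\re(\bar zd),\qquad \dot s=\im(\bar zw),\\
\dot w=-4Ed+4isz,\qquad \dot d=Ew-uz .
\end{gathered}\tag{6}
\]
By the first equation we may choose the origin so that $z=-ibx_\perp$, where
$x_\perp=x^1+ix^2$. This origin is the guiding centre.

As in ref.[4], introduce the $(2+1)$-vectors $J_\pm=(a_\pm,n_\pm)$, with time
components $a_\pm=u\pm2s$ and complex space components $n_\pm=w\mp2id$. Then
\[
\dot z=-\frac{ib}{2}(n_++n_-),\qquad
\dot a_\pm=\pm2\im(\bar zn_\pm),\qquad
\dot n_\pm=\mp2i(En_\pm-za_\pm). \tag{7}
\]
The matrix $T=i\gamma^0\gamma^1\gamma^2$ is a Hermitian involution commuting with
$\gamma^0,\gamma^1,\gamma^2$. With $\psi_\pm=\frac12(1\pm T)\psi$ one has
$J_\pm^\mu=2\bar\psi_\pm\gamma^\mu\psi_\pm$ for $\mu=0,1,2$. On each eigenspace
of $T$, the matrices $\gamma^0\gamma^1$, $\gamma^0\gamma^2$, $\gamma^0$ act as
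Pauli matrices. Hence
\[
a_\pm\ge|n_\pm|,\qquad
C_\pm\equiv a_\pm^2-|n_\pm|^2=4(\bar\psi_\pm\psi_\pm)^2 , \tag{8}
\]
and every pair of vectors in the closed forward cone comes from some $\psi$. The
$C_\pm$ are conserved. Writing
$h_\pm=\pi\cdot J_\pm=Ea_\pm-\re(\bar zn_\pm)$, the constraints (3) become
\[
h_++h_-=2m,\qquad E^2-|z|^2+2bs=m^2 . \tag{9}
\]

We can now see which motions are described by eq.(4). Differentiating $\dot w$ in
eqs.(6) and using the constraints, one gets
\[
\dddot z+4(m^2-3bs)\dot z+4imbz=0,\qquad 2bs=|z|^2+m^2-E^2 . \tag{10}
\]
This equation is nonlinear. If $s$ is constant, then $z$ is a finite sum of
harmonics with constant modulus. Such a sum has at most one term, because the
beat of its two extreme frequencies cannot cancel in $|z|^2$. Thus $s$ is
constant only when the transverse motion is uniform and circular, and the three
modes of eq.(4) cannot be superposed.

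A conserved substitute for $s$ does exist. From eqs.(7),
\[
\dot h_\pm=\pm\frac b2\im(n_+\bar n_-),\qquad
\frac{\rm d}{{\rm d}\tau}\bigl[a_+a_-+\re(n_+\bar n_-)\bigr]
=4E\im(n_+\bar n_-). \tag{11}
\]
Therefore
\[
\Sigma=\frac{h_+-h_-}{4}-\frac{b}{16E}\bigl[a_+a_-+\re(n_+\bar n_-)\bigr]
\tag{12}
\]
is a constant of the motion. Its first term equals $Es-\im(\bar zd)$, the
component of the Pauli--Lubanski vector along the field. So
$\sigma\equiv\Sigma/m$ reduces, for a free particle, to the spin projection in
the rest frame.

Leave the values (3) free for a moment. In the canonical formalism$^{[1,4]}$ the
Hamiltonian is $\pi\cdot v$, while $K$ generates the simultaneous rotations of
$z,n_+,n_-$. Since $\Sigma$ is conserved and rotation invariant, the three
quantities $\pi\cdot v$, $K$, $\Sigma$ are in involution. They are independent
for all fixed $C_\pm$, outside the polarized case. Indeed, at $z=0$ the first two
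determine $a_+$ and $a_-$, whereas $\Sigma$ also depends on the angle between
$n_+$ and $n_-$. On the ten-dimensional phase space of $(z,\psi)$ we add the two
quantities $\bar\psi_\pm\psi_\pm$. They generate the phase rotations of
$\psi_\pm$, which leave $z$ and $J_\pm$ unchanged. We obtain five independent
constants in involution. Contrary to the expectation of ref.[4], {\em the BZ
electron in a uniform magnetic field is completely integrable in the sense of
Liouville.}

To study the orbits, let $\lambda$ be a complex parameter, put
$D=\lambda^2-E^2$, and define
\[
\begin{aligned}
A(\lambda)&=\lambda D+\frac b4\bigl[a_+(\lambda+E)-a_-(\lambda-E)\bigr]
=\lambda D+bs\lambda+\frac{bE}{2}u ,\\
B(\lambda)&=zD+\frac b4\bigl[n_+(\lambda+E)+n_-(\lambda-E)\bigr].
\end{aligned}\tag{13}
\]
Let $B^*$ be the polynomial whose coefficients are conjugate to those of $B$.
Substitution of eqs.(7) gives
\[
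\dot A=izB^*-i\bar zB,\qquad \dot B=-2i\lambda B+2izA,\qquad
\dot B^*=2i\lambda B^*-2i\bar zA . \tag{14}
\]
Hence the real sextic $R=A^2-BB^*$ does not depend on $\tau$. By eqs.(8), (9) and
(12),
\[
R(\lambda)=D^2(D+m^2)+bmD\,(\lambda+2E\sigma)
+\frac{b^2}{16}\bigl[C_+(\lambda+E)^2+C_-(\lambda-E)^2\bigr]. \tag{15}
\]

We call a motion {\em confined} if, at some instant, there are real numbers
$\lambda_1<\lambda_2$ with
\[
A(\lambda_1)>|B(\lambda_1)|,\qquad A(\lambda_2)<-|B(\lambda_2)| . \tag{16}
\]
These inequalities persist, since $R(\lambda_1)$ and $R(\lambda_2)$ are positive
constants. The cubic $A$ then has one zero in each of the three parts into which
$\lambda_1,\lambda_2$ divide the real axis, and $R=-|B|^2\le0$ at these zeros. So
$R$ has exactly two roots in each part, counted with multiplicity. The set
$R\le0$ thus consists of three disjoint compact intervals, the {\em gaps}, some
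of which may be single points. Each gap contains one zero of $A$ at all times. It
follows that $s$ and $u=\psi^\dagger\psi$ are bounded, and by eq.(9) so is $z$.
A confined motion therefore exists for all $\tau$ and is bounded, meaning that
$z$ and $\psi$ are bounded.

Conversely, consider a motion bounded on the whole $\tau$-axis, for which $R$ has
no multiple root. Fix $\lambda$ with $\im\lambda>0$. The values $A,B,B^*$ do not
all vanish there, for otherwise $\lambda$ would be a multiple root. Factoring a
binary quadratic form, we can write at $\tau=0$
\[
B=\xi_1\eta_1,\qquad 2A=\xi_1\eta_2+\xi_2\eta_1,\qquad B^*=\xi_2\eta_2 ,
\]
with nonzero $\xi,\eta\in\mathbb C^2$. By eqs.(14) this remains true if both
vectors evolve according to
\[
\dot\xi_1=-i\lambda\xi_1+iz\xi_2,\qquad \dot\xi_2=-i\bar z\xi_1+i\lambda\xi_2 .
\tag{17}
\]
The quantity $Q=|\xi_1|^2-|\xi_2|^2$ satisfies $\dot Q=2|\xi|^2\im\lambda$.
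Hence a nonzero solution diverges as $\tau\to+\infty$ if $Q\ge0$ at some instant,
and as $\tau\to-\infty$ if $Q\le0$ at some instant. But
$\frac12|\xi|^2|\eta|^2\le|B|^2+|B^*|^2+2|A|^2$ is bounded. So one of the two
vectors, say $\xi$, has $Q<0$ throughout, and the other has $Q>0$. The number
$\beta=\xi_1\eta_2/(\xi_2\eta_1)$ then has modulus less than 1, and
\[
R=\tfrac14(\xi_2\eta_1)^2(1-\beta)^2\ne0,\qquad
A/\sqrt R=\pm\frac{1+\beta}{1-\beta}.
\]
Thus $R$ has six real roots. Let $y=\sqrt R$ be the branch which is analytic off
the gaps and behaves as $\lambda^3$ at infinity. The real part of $A/y$ never
vanishes in the upper half-plane and tends to 1 at infinity, so it is positive
there. Between the gaps $A/y$ is real and $|A/y|\ge1$, so $A$ has the sign of
$y$. That sign is positive between the first two gaps and negative between the
last two, which is condition (16).

In conclusion, {\em every confined motion is bounded, and every bounded motion
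for which $R$ has no multiple root is confined.}

\section{The exact cyclotron frequency}

We first specify which motions go around the guiding centre. The transverse
position of the centre of mass is $X=x_\perp-d/E$; indeed eqs.(6) give
${\rm d}X/{\rm d}x^0=z/E$. From eqs.(13),
\[
B(0)=ibE^2X,\qquad -\frac{R(0)}{b^2E^4}=|X|^2-\frac{u^2}{4E^2}. \tag{18}
\]
We call a motion {\em revolving} if $R(0)<0$. Since $|d|\le u/2$ by eq.(8), this
holds whenever $|x_\perp|>u/E$ at one instant. In weak fields $u/E$ is at most a
few Compton wavelengths, so only microscopic orbits are excluded. For a revolving
motion $|x_\perp-X|<|X|$ at all times. Hence $x_\perp$ never vanishes, and its
polar angle differs from $\arg B(0)$ by a bounded amount.

Consider a confined revolving motion. Call $G_0$ the gap containing $\lambda=0$,
and $G_-$, $G_+$ the other two, from left to right. Define $y$ as above. If
$\Gamma_j$ is a contour enclosing only $G_j$, put
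\[
[f]_j=\frac{\oint_{\Gamma_j}f\,{\rm d}\lambda/y}
{\oint_{\Gamma_j}{\rm d}\lambda/y}
=\frac{\int_{G_j}f\,{\rm d}\lambda/\sqrt{-R}}
{\int_{G_j}{\rm d}\lambda/\sqrt{-R}} . \tag{19}
\]
This is a mean value with positive weight. If $G_j$ is a point, it is the value
of $f$ there. In particular $[\lambda]_+>[\lambda]_-$.

The ratio $A/y$ is a product of three factors
$(\lambda-\alpha)/\sqrt{(\lambda-\alpha')(\lambda-\alpha'')}$, where $\alpha$
lies in the gap $[\alpha',\alpha'']$. For non-real $\lambda$, the argument of
each factor is at most half the angle that its gap subtends at $\lambda$, in
absolute value. The three angles add up to less than a straight angle. For real
$\lambda$ off the gaps each factor is positive. So $\re(A/y)>0$ off the gaps, and
$A+y\ne0$ there. On the edges of a gap, endpoints excluded, $A$ is real and $y$
is imaginary and nonzero, so again $A+y\ne0$. We may therefore define
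\[
\varphi=\frac{B}{A+y},\qquad k=\lambda-\bar z\varphi,\qquad
Y=\frac{B^*\,\partial_\lambda\varphi}{2iy}. \tag{20}
\]
The closure of the orbit is compact and consists of states that obey (16) with
the same $R$. Hence these functions are bounded, uniformly in $\tau$, on each
$\Gamma_j$ and on bounded parts of the positive imaginary axis. At infinity
$k-\lambda=O(\lambda^{-1})$ and $Y=O(\lambda^{-3})$, again uniformly. Also
$A/y=1+O(\lambda^{-2})$, because $A$ has no $\lambda^2$ term and $R$ has no
$\lambda^5$ term.

From eqs.(14) and $\varphi B^*=A-y$ one finds
\[
\dot\varphi=iz-2i\lambda\varphi+i\bar z\varphi^2,\qquad
\partial_\lambda\dot\varphi=-2i\varphi-2ik\,\partial_\lambda\varphi,\qquad
\dot B^*=2ikB^*-2i\bar zy . \tag{21}
\]
The last two relations combine into the identity
\[
\partial_\lambda k=\frac Ay+\dot Y . \tag{22}
\]

Write $f\simeq g$ when $f-g$ is the $\tau$-derivative of a bounded function.
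Integrating eq.(22) around $\Gamma_j$ gives
\[
[\lambda D]_j+bs\,[\lambda]_j+\frac{bE}{2}\,u\simeq0 . \tag{23}
\]
The two relations with $j=\pm$ can be solved for $s$ and $u$. They show that
$s\simeq\av s$ and $u\simeq\av u$ for certain constants $\av s$ and $\av u$, the
latter being
\[
\av u=\frac{2}{bE}\,
\frac{[\lambda]_-[\lambda^3]_+-[\lambda]_+[\lambda^3]_-}
{[\lambda]_+-[\lambda]_-} . \tag{24}
\]
The laboratory time is thus $x^0=\av u\tau+O(1)$. Here $\av u>0$, because
$m=\pi\cdot v\le(E+|z|)u$ and $z$ is bounded.

Let $\av A$ be the polynomial $A$ with $s,u$ replaced by $\av s,\av u$, and put
\[
P(\lambda)=\lambda+\int_\infty^\lambda
\Bigl(\frac{\av A}{y}-1\Bigr){\rm d}\lambda .
\]
By eq.(23) the periods of this integral vanish. So $P$ is single-valued off the
gaps, with $P=\lambda+O(\lambda^{-1})$ and
$P(\bar\lambda)=\overline{P(\lambda)}$. Its derivative takes opposite values on
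the two edges of a gap. Hence
\[
P(\lambda+i0)+P(\lambda-i0)=2\re P(\lambda+i0)=\omega_j
\]
is constant on $G_j$. If $G_j$ is a point, then $\av A$ vanishes there, $P$ is
regular, and $\omega_j$ is simply the value of $2P$.

Now take $\lambda=0+i0$. Integrating eq.(22) down the imaginary axis gives
$k\simeq P$ at this point. There $|A+y|^2=A^2-R=|B|^2$, so $|\varphi|=1$, and the
first of eqs.(21) yields
\[
\frac{\rm d}{{\rm d}\tau}\arg\varphi=-2\re k\simeq-\omega_0 .
\]
The number $A+y$ has a constant nonzero imaginary part, so its argument is
bounded. It follows that $\arg B(0)$, and with it $\arg x_\perp$, equals
$-\omega_0\tau+O(1)$.

It remains to evaluate $\omega_0$. For any polynomial $g$, shrinking $\Gamma_j$
onto the gap gives
\[
\oint_{\Gamma_j}\frac{gP}{y}\,{\rm d}\lambda
=\frac{\omega_j}{2}\oint_{\Gamma_j}\frac gy\,{\rm d}\lambda .
\]
Choose $g=\lambda^2+g_1\lambda+g_0$ with $[g]_+=[g]_-=0$, and sum over $j$. At
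infinity the coefficient of $1/\lambda$ is $g_1$ in $gP/y$ and 1 in $g/y$. Hence
$\omega_0=2g_1$, that is,
\[
\omega\equiv\omega_0=-2\,\frac{[\lambda^2]_+-[\lambda^2]_-}
{[\lambda]_+-[\lambda]_-} . \tag{25}
\]

Dividing by eq.(24), we reach our main result. {\em For every confined revolving
motion, in a field of any strength, the polar angle of the charge equals
$-\Omega x^0$ up to a term that stays bounded for all time, where}
\[
\boxed{\;\Omega=bE\,
\frac{[\lambda^2]_+-[\lambda^2]_-}
{[\lambda]_+[\lambda^3]_--[\lambda]_-[\lambda^3]_+}\;} \tag{26}
\]
{\em and the mean values (19) are taken with the sextic (15).}

The frequency depends on the initial state only through $E$, $\sigma$ and
$C_\pm$. By eqs.(2), $x^3-S^{03}/E$ is constant, so $x^3$ is bounded. In a frame
with $\pi^3\neq0$ one therefore only has to multiply $\Omega$ by $E/\pi^0$.

\section{The spin effect in weak fields}

The natural small parameter is $\chi=bE/m^3$. We consider all motions for which,
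at some instant,
\[
4bs\le m^2,\qquad\mbox{that is,}\qquad \pi^2=E^2-|z|^2\ge m^2/2 . \tag{27}
\]
This only excludes states whose spin $s$ always exceeds the very large value
$m^2/4b$.

Let us show that these motions are confined when $\chi<1/64$. At the instant
considered, $\pi=(E,z)$ is timelike and $E-|z|\ge m^2/4E$. Since
$h_\pm\ge(E-|z|)a_\pm$, eq.(9) gives
\[
0\le h_\pm\le2m,\qquad a_++a_-=2u\le8E/m . \tag{28}
\]
Put $\rho=E-m^2/8E$, so that $|z|<\rho<E$. At $\lambda=-\rho$,
\[
\frac{(-A,B)}{D}=(\rho,z)+\frac{b\,(a_+,-n_+)}{4(E+\rho)}
+\frac{b\,J_-}{4(E-\rho)} ,
\]
which lies in the open forward cone. At $\lambda=\rho$,
\[
\frac{(A,B)}{D}=\pi-\delta,\qquad
\delta=(E-\rho,0)+\frac{b\,J_+}{4(E-\rho)}+\frac{b\,(a_-,-n_-)}{4(E+\rho)} .
\]
The vector $\delta$ lies in the forward cone, and eqs.(28) give
$\pi\cdot\delta\le m^2(\frac18+8\chi)<\frac12\pi^2$. Hence $(\pi-\delta)^2>0$ and
$\pi\cdot(\pi-\delta)>0$, so $\pi-\delta$ is in the open forward cone as well.
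As $D<0$ at both points, condition (16) holds with $\lambda_1=-\rho$ and
$\lambda_2=\rho$. By eqs.(28) the motion is also revolving if $|x_\perp|>4/m$ at
that instant. For a revolving motion $G_0$ is then the middle gap.

From now on $\chi$ is smaller than a suitable absolute constant. All the
constants implied by the symbol $O$ are absolute too.

By eqs.(28), the second term of eq.(12) is at most $2m\chi$ in modulus, and
$\pi^2=m^2[1+O(\chi)]$. Thus $h_\pm/m=1\pm2\sigma+O(\chi)$. The reversed Schwarz
inequality $\pi^2C_\pm\le h_\pm^2$ then yields
\[
|\sigma|\le\tfrac12+O(\chi),\qquad
0\le C_\pm\le(1\pm2\sigma)^2+O(\chi). \tag{29}
\]

Near $\lambda=\pm E$ use the variable $\zeta=D/m^2$. Then $\lambda=\pm E\ell$,
where $\ell=\sqrt{1+\epsilon\zeta}$ and $\epsilon=m^2/E^2\le2$. Eq.(15) becomes
\[
\frac{R}{m^6}=\zeta^2(1+\zeta)(1+W),\qquad
W=\frac{\chi\,(2\sigma\pm\ell)}{\zeta(1+\zeta)}
+\frac{\chi^2c_\pm}{\zeta^2(1+\zeta)} , \tag{30}
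\]
with $c_\pm=\frac14C_\pm\ell+\frac1{16}(C_++C_-)(\ell-1)^2$. On the circle
$|\zeta|=1/16$ we have $W=O(\chi)$. By Rouch\'e's theorem this circle encloses
two roots of $R$. They are the ends of $G_\pm$, because
$\rho^2-E^2<-m^2/8$. At these roots $|\zeta|^2=O(\chi|\zeta|+\chi^2)$, so
$\zeta=O(\chi)$ on $G_\pm$.

Taking the circle as the contour in eq.(19), we have $[\zeta^n]_\pm=M_n/M_0$,
where $M_n$ is the coefficient of $1/\zeta$ in the Laurent expansion of
\[
\frac{\zeta^{n-1}}{\ell\sqrt{1+\zeta}}
\Bigl(1-\tfrac12W+\tfrac38W^2-\cdots\Bigr).
\]
The series converges uniformly on the circle and in all the parameters. With
$q=2\sigma\pm1$, its first terms give
\[
\begin{aligned}
M_0&=1+\chi\bigl(\tfrac34q+\tfrac12\epsilon\sigma\bigr)+O(\chi^2),\\
M_1&=-\tfrac12\chi q
+\tfrac3{16}\chi^2\bigl[C_\pm-5q^2+\epsilon(1-4\sigma^2)\bigr]+O(\chi^3),\\
M_2&=\tfrac18\chi^2\bigl(3q^2-C_\pm\bigr)+O(\chi^3).
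\end{aligned}
\]
Define the constant of the motion
\[
\kappa=\frac32\,\sigma-\frac{C_+-C_-}{16} . \tag{31}
\]
We then obtain
\[
\begin{aligned}
{}[\zeta]_--[\zeta]_+&=\chi+\chi^2\bigl(3\kappa-\tfrac12\epsilon\sigma\bigr)
+O(\chi^3),\\
{}[\zeta^2]_--[\zeta^2]_+&=-2\kappa\chi^2+O(\chi^3),\\
{}[\ell]_++[\ell]_-&=2-\epsilon\sigma\chi+O(\chi^2).
\end{aligned}\tag{32}
\]
In the present variables eqs.(25) and (26) read
\[
\omega=\frac{2m^2}{E}\,\frac{[\zeta]_--[\zeta]_+}{[\ell]_++[\ell]_-},\qquad
\frac{b}{E\Omega}=\frac{[[\,\ell\ell'(\zeta'-\zeta)\,]]}{[[\,\zeta'-\zeta\,]]} .
\]
The double bracket averages the unprimed variables over $G_+$ and the primed ones
over $G_-$. On these gaps
$\ell\ell'=1+\frac12\epsilon(\zeta+\zeta')+O(\epsilon\chi^2)$. By eqs.(32) the
last ratio therefore equals $1-\kappa\epsilon\chi+O(\epsilon\chi^2)$. Note that
$\epsilon\chi=b/mE$ and $\epsilon\chi^2=b^2/m^4$.

Thus {\em for every revolving motion obeying (27), with $\chi$ small, and
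uniformly in the energy, the spin orientation and the zbw amplitude,}
\[
\omega=\frac bm\Bigl[1+3\kappa\,\frac{bE}{m^3}+O(\chi^2)\Bigr], \tag{33}
\]
\[
\boxed{\;\Omega=\frac bE\Bigl[1+\kappa\,\frac{b}{mE}
+O\Bigl(\frac{b^2}{m^4}\Bigr)\Bigr].\;} \tag{34}
\]

By eqs.(29), $\kappa\le\frac32\sigma+\frac1{16}(1-2\sigma)^2+O(\chi)$, and this
polynomial in $\sigma$ increases on $[-\frac12,\frac12]$. Together with the
symmetric lower estimate, this gives
\[
|\kappa|\le\tfrac34+O(\chi). \tag{35}
\]

The bound is attained. For a polarized motion, $\psi=\psi_\pm$, we have
$J_\mp=0$, $v^3=0$, $\sigma=\pm\frac12$ and $C_\pm=4v_\mu v^\mu$. Write
$v_\mu v^\mu=1-V^2$; for a free particle $V$ is the zbw speed in the rest frame.
Then
\[
\kappa=\pm\tfrac12\bigl(1+\tfrac12V^2\bigr). \tag{36}
\]
Such motions exist for every $E>m$ and $0<V\le1$, once $b$ is small enough. Take
initially $u=E/m$, $|w|^2=u^2-1+V^2$ and $|z|^2=E^2-m^2\pm bu$. The constraints
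(3) then reduce to $\re(\bar zw)=(E^2-m^2)/m$. For small $b$ this number is less
than $|z||w|$, so the angle between $z$ and $w$ can be chosen accordingly. The
motion obeys (27) and is revolving, since $|x_\perp|=|z|/b$ is large.

Consequently, {\em two oppositely polarized electrons with the same $E$ and $V$
show, to leading order, the splitting}
\[
\frac{\Omega_\uparrow-\Omega_\downarrow}{b/E}
=\Bigl(1+\frac{V^2}{2}\Bigr)\frac{b}{mE}, \tag{37}
\]
{\em and the coefficient $3/2$, reached for light-like zbw, is the largest
possible for any two of these motions of equal energy, polarized or not.}

For $V\to0$ and $E\to m$, eq.(33) reproduces the factor 3 of eq.(5). That factor
refers to the parameter $\tau$, and the rate ${\rm d}x^0/{\rm d}\tau$ also
depends on the spin. Circular orbits provide an elementary check. If
$z=re^{-i\omega\tau}$, then $w=\omega z/b$, and $\pi\cdot v=m$ gives
$Eu=m+\omega r^2/b$. Using eqs.(4) and (9),
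\[
\frac{bE}{\Omega}=\frac{mb}{\omega}+r^2=E^2-bs-\frac{\omega^2}{4}. \tag{38}
\]
The term $3bs$ of eq.(4) has become $bs$, in agreement with eq.(37).

One may also compare orbits of equal size. Let $E_0^2=m^2+b^2\av{|x_\perp|^2}$,
the mean being taken over $\tau$. By eq.(9), $E_0^2=E^2+2b\av s$, and eq.(23)
gives $b\av s=m^2[\sigma\chi+O(\chi^2)]$. Hence eq.(34) remains true when $E$ and
$\kappa$ are replaced by $E_0$ and $\kappa+\sigma$. At equal mean square radius,
the coefficient in eq.(37) becomes $2+\frac12V^2$, and the sharp bound is $5/2$.

These results concern the classical BZ equations without radiation. For the Dirac
equation itself, the Landau levels$^{[9]}$ $E^2=m^2+b(2n+1-2s_z)$ have the same
spacing for both polarizations at a given energy. Eq.(37) thus measures a
difference between the classical model and the quantum theory.

As an illustration, take the data of ref.[2]: $H=3.4\cdot10^{-4}\,$T and an
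orbital speed $c/10$. Then $b/m\approx6.0\cdot10^{7}\,{\rm s}^{-1}$ and
$\chi\approx7.7\cdot10^{-14}$. Eq.(5) would give a splitting of
$1.4\cdot10^{-5}\,{\rm s}^{-1}$. In laboratory time and at equal energy, eq.(37)
gives $4.6\cdot10^{-6}\,{\rm s}^{-1}$ for vanishing zbw and
$6.8\cdot10^{-6}\,{\rm s}^{-1}$ for light-like zbw.

\end{document}
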